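\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ptr}{/\!/}
\newcommand{\B}{\breve{B}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\eop}{\hfill\rule{3mm}{3mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Bismut's formula for differential forms from $d^2=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the formula of Elworthy and Li for $dP_t\phi$,
where $P_t$ is the heat semigroup of a compact manifold and the form $\phi$
is bounded measurable, or just square integrable. The formula is one
homogeneous component of the Feynman--Kac formula for $\frac12\Delta+d$,
whose semigroup is $(1+td)P_t$ because $d^2=0$. The proof takes a single
It\^o calculation, with a form that does not depend on time. The same
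calculation gives $d^*P_t\phi$ and $\Delta^rP_t\phi$.
\end{abstract}

\noindent
{\large La formule de Bismut pour les formes, d\'eduite de $d^2=0$}

\medskip\noindent
R\'esum\'e : On donne une preuve courte de la formule d'Elworthy et Li pour
$dP_t\phi$. C'est une composante homog\`ene de la formule de Feynman--Kac
pour $\frac12\Delta+d$, dont le semi-groupe vaut $(1+td)P_t$.

\bigskip\noindent
{\Large Version fran\c{c}aise abr\'eg\'ee}

\medskip\noindent
{\bf A.} Consid\'erons un mouvement brownien sur une vari\'et\'e
riemannienne compacte, son anti-d\'eveloppement $\B_t$, le transport
parall\`ele $\ptr_t$, et le transport $W_t$ amorti par la courbure de
Weitzenb\"ock $\cR$.

\medskip\noindent
Th\'eor\`eme 1 (Elworthy--Li). {\it Pour toute $q$-forme $\phi$ de carr\'e
int\'egrable et tout $t>0$,
\[
d(P_t\phi)(V_0)=\frac1t\,\E\,\phi\Big(W_t\int_0^tW_s^{-1}\,
\iota_{\ptr_sd\B_s}W_sV_0\Big).
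\]}%
Pour le voir, on r\'esout
$DZ_t=\iota_{\ptr_td\B_t}Z_t-\frac12\cR Z_t\,dt$ avec $Z_0=V_0$. Si
$\Delta\phi=2\lambda\phi$, d\'eriver $e^{-\lambda t}\E\phi(Z_t)$ par rapport
\`a $t$ revient \`a remplacer $\phi$ par $d\phi$. Comme $d^2=0$, cette
fonction est affine. On conclut par densit\'e des formes propres.

\medskip\noindent
{\bf B.} \underline{La codiff\'erentielle $d^*P_t\phi$.}
Il suffit de remplacer $\iota_uV$ par $-u\wedge V$.

\medskip\noindent
{\bf C.} \underline{Les puissances $\Delta^rP_t\phi$.}
Le m\^eme calcul exprime $(d+d^*)^kP_t\phi$ au moyen d'une int\'egrale
stochastique it\'er\'ee d'ordre $k$.

\pagebreak

\noindent
{\bf A.} Throughout, $M$ is a compact Riemannian manifold of dimension $n$,
without boundary. Forms are viewed as fibrewise linear functions on
$\wedge^*TM$, a $q$-form being zero in degrees other than $q$. Put
\[
\iota_u(v^1\wedge\dots\wedge v^k)=\sum_{j=1}^k(-1)^{j+1}\langle u,v^j\rangle\,
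v^1\wedge\dots\wedge\widehat{v^j}\wedge\dots\wedge v^k
\]
and $\Delta=-(dd^*+d^*d)$. In terms of the Levi-Civita connection and an
orthonormal basis $(e_i)$ at the base point of $V$,
\begin{equation}\label{geom}
d\psi(V)=\sum_i(\nabla_{e_i}\psi)(\iota_{e_i}V),\qquad
\Delta\psi(V)=(\trace\nabla^2\psi)(V)-\psi(\cR V).
\end{equation}
The second identity, Weitzenb\"ock's, defines the degree preserving
endomorphism $\cR$ of $\wedge^*TM$. We write $P_t=e^{t\Delta/2}$ for the heat
semigroup on $L^2$ forms.

Take a Brownian motion $x_t$ starting at $x_0$, with parallel translation
$\ptr_t$ and anti-development $\B_t=\sum_i\B^i_te_i$ in $T_{x_0}M$. The damped
translation $W_t:\wedge^*T_{x_0}M\to\wedge^*T_{x_t}M$ solves
\begin{equation}\label{W}
DW_t=-\tfrac12\cR W_t\,dt,\qquad W_0=\mathrm{Id},
\end{equation}
where $D=\ptr_t\,d\,\ptr_t^{-1}$ is the covariant It\^o differential. It
preserves degrees, and $W_t^{\pm1}$ are bounded on bounded time intervals.
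Airault's Feynman--Kac formula \cite{Airault} reads
\begin{equation}\label{FK}
P_t\phi(V_0)=\E\,\phi(W_tV_0).
\end{equation}
We shall not assume (\ref{FK}), since it comes out of the proof below.

Bismut \cite{Bismut} expressed the differential of $P_tf$, for a function
$f$, as an expectation in which $f$ is not differentiated. Elworthy and Li
\cite{EL98} found the corresponding result for bounded measurable forms. We
prove it for all $L^2$ forms; Bismut's formula is the case $q=0$.

\begin{theorem}[Elworthy--Li]\label{main}
Let $0\le q\le n$ and let $\phi$ be a measurable $q$-form which is bounded, or
more generally in $L^2$. For every $t>0$, $x_0\in M$ and
$V_0\in\wedge^*T_{x_0}M$,
\begin{equation}\label{EL}
d(P_t\phi)(V_0)=\frac1t\,\E\,\phi(J_t),\qquad\text{where}\quad
J_t=W_t\int_0^tW_s^{-1}\,\iota_{\ptr_sd\B_s}W_sV_0 .
\end{equation}
\end{theorem}

Define the kernel $p^q_t$ by
$P_t\phi(V)=\int_M\phi_y(p_t^q(x,y)V)\,dy$ for $V\in\wedge^qT_xM$, and let
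$p_t=p_t^0$ be the scalar kernel. Since $\phi$ is arbitrary, conditioning on
$x_t$ in (\ref{EL}) gives:

\begin{corollary}
For almost every $y\in M$,
\[
d_xp_t^q(x_0,y)(V_0)=\frac1t\,p_t(x_0,y)\,\E\{J_t\mid x_t=y\}.
\]
\end{corollary}

The proof in \cite{EL98} embeds $M$ in Euclidean space, starts from an earlier
formula of Li involving the derivative of a stochastic flow, and filters out
the redundant noise. The simplest earlier proof we know is the martingale
proof of Driver and Thalmaier \cite{DT}, which extends arguments for functions
in \cite{EL94} and \cite{Thalmaier}; see \cite{TT} for an account of the
method. It has two stages. First, the It\^o calculation behind (\ref{FK}) is
applied to backward solutions of the heat equation, to produce the
martingales $P_{t-s}\phi\circ W_s$ and $dP_{t-s}\phi\circ W_s$. Then the first
is multiplied by a stochastic integral and the second by a Cameron--Martin
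path, and a further It\^o calculation shows that the two drifts cancel.

The proof below has no second stage, and its first stage uses a fixed form.
We add to (\ref{W}) a noise term which changes the generator from
$\frac12\Delta$ to $\frac12\Delta+d$. Representing a first order perturbation
in this way is a known device: see Norris \cite{Norris}, and Boldt and
G\"uneysu \cite{BG}, whose equation contains (\ref{Z}) below as a special
case. The latter also isolate a term of the Duhamel series by means of a
Grassmann variable, an idea they attribute to S.~Shen. For eigenfunctions,
Bismut's formula is derived by the martingale method in \cite{CTT}. What we
have not found in the literature is the choice of $d$ itself as the
perturbation, which reduces (\ref{EL}) to $d^2=0$.

Besides (\ref{geom}) and elementary It\^o calculus we use two textbook facts.
\begin{itemize}
\item[(i)] It\^o's formula in a parallel frame (\cite{Hsu}, or
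\cite[\S1.1]{TT}): for a smooth form $\psi$,
\[
d(\psi\circ\ptr_t)=\sum_i(\nabla_{\ptr_te_i}\psi)\circ\ptr_t\;d\B^i_t
+\tfrac12(\trace\nabla^2\psi)\circ\ptr_t\;dt .
\]
\item[(ii)] For $t>0$ the kernels $p_t^q$ are smooth \cite[Ch.~2]{BGV}, and
$x_t$ has density $p_t(x_0,\cdot)$ \cite[Ch.~4]{Hsu}. Thus $P_t$ is bounded
from $L^2$ to each $C^k$. In particular it is compact and self-adjoint, so
smooth eigenforms of $\Delta$ span a dense subspace of $L^2$.
\end{itemize}

\noindent
{\bf Proof of Theorem \ref{main}:}
Let $Z_t\in\wedge^*T_{x_t}M$ solve
\begin{equation}\label{Z}
DZ_t=\iota_{\ptr_td\B_t}Z_t-\tfrac12\cR Z_t\,dt,\qquad Z_0=V_0 .
\end{equation}
For $\ptr_t^{-1}Z_t$ this is a linear It\^o equation with bounded adapted
coefficients, so the solution exists and $\E\sup_{s\le t}|Z_s|^2<\infty$.

Let $\psi$ be a smooth form. By (i) and the product rule,
$\psi(Z_t)=(\psi\circ\ptr_t)(\ptr_t^{-1}Z_t)$ has drift
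\[
\tfrac12(\trace\nabla^2\psi)(Z_t)-\tfrac12\psi(\cR Z_t)
+\sum_i(\nabla_{\ptr_te_i}\psi)(\iota_{\ptr_te_i}Z_t),
\]
and its stochastic integrands are bounded by a constant times $|Z_t|$. So by
(\ref{geom}),
\begin{equation}\label{gen}
\frac{\partial}{\partial t}\,\E\,\psi(Z_t)
=\E\,\big(\tfrac12\Delta\psi+d\psi\big)(Z_t).
\end{equation}

Suppose that $\Delta\phi=2\lambda\phi$, so that also
$\Delta d\phi=2\lambda\,d\phi$. Put $f(t)=e^{-\lambda t}\,\E\,\phi(Z_t)$. By
(\ref{gen}),
\[
f'(t)=e^{-\lambda t}\,\E\,(d\phi)(Z_t),\qquad
f''(t)=e^{-\lambda t}\,\E\,(dd\phi)(Z_t)=0 .
\]
Hence $f(t)=\phi(V_0)+t\,d\phi(V_0)$, that is,
\begin{equation}\label{key}
\E\,\phi(Z_t)=\big(P_t\phi+t\,dP_t\phi\big)(V_0).
\end{equation}
For $t>0$ both sides are continuous linear functionals of $\phi\in L^2$: the
right side by (ii), and the left because
$|\E\phi(Z_t)|^2\le\sup_yp_t(x_0,y)\,\|\phi\|_{L^2}^2\,\E|Z_t|^2$. Therefore
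(\ref{key}) holds for all $L^2$ forms.

It remains to compare degrees. By linearity we may take $V_0$ homogeneous, of
degree $m$ say. Variation of constants turns (\ref{Z}) into
\[
Z_t=W_t\Big(V_0+\int_0^tW_s^{-1}\,\iota_{\ptr_sd\B_s}Z_s\Big).
\]
Since $\iota$ lowers degree by one, reading this from degree $n$ downwards
gives
\[
Z_t=W_tV_0+J_t+(\text{terms of degree less than }m-1).
\]
So for a $q$-form $\phi$, (\ref{key}) is (\ref{FK}) when $m=q$ and is
(\ref{EL}) when $m=q+1$. For $m\ne q+1$ both sides of (\ref{EL}) vanish.
\eop

\medskip
The cross-variation term which produces $d$ in (\ref{gen}) is the one that
also drives the argument of \cite{DT}. The saving comes from meeting it inside
the proof of (\ref{FK}), so that no backward heat flow, auxiliary martingale
or Cameron--Martin path is needed. On the other hand the method of \cite{DT}
can be localised to noncompact manifolds, whereas our use of eigenforms relies
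on the compactness assumed in the theorem.

\bigskip\noindent
{\bf B.} \underline{The codifferential $d^*P_t\phi$.}
In \cite{EL98} the next result is deduced from (\ref{EL}) using the Hodge star
on an oriented cover, and the case $q=1$ is credited to Driver. It can also be
read directly from the proof above.

\begin{corollary}
For a $q$-form $\phi$ in $L^2$ and $t>0$,
\[
d^*P_t\phi(V_0)=-\frac1t\,\E\,\phi\Big(W_t\int_0^tW_s^{-1}
\big(\ptr_sd\B_s\wedge W_sV_0\big)\Big).
\]
\end{corollary}

\noindent
{\bf Proof.} Replace $\iota_uV$ by $-u\wedge V$ in (\ref{Z}). Because
\begin{equation}\label{dstar}
d^*\psi(V)=-\sum_i(\nabla_{e_i}\psi)(e_i\wedge V),
\end{equation}
equation (\ref{gen}) now holds with $d^*$ in place of $d$. So does
(\ref{key}), since $d^*$ commutes with $\Delta$ and has square zero. Compare
degrees as before, this time from degree $0$ upwards. \eop

\bigskip\noindent
{\bf C.} \underline{The powers $\Delta^rP_t\phi$.}
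Set $c(u)V=\iota_uV-u\wedge V$ and $V_t=W_tV_0$. Let $h$ be a bounded Borel
function on $[0,\infty)$, and let $Y_t\in\wedge^*T_{x_t}M$ be continuous and
adapted, with $\E\sup_{s\le t}|Y_s|^2<\infty$ for all $t$. Then
\[
(I_hY)_t=W_t\int_0^th(s)\,W_s^{-1}\,c(\ptr_sd\B_s)Y_s
\]
is another such process, by Doob's inequality.

\begin{corollary}
For $\phi$ in $L^2$, $t>0$, and bounded Borel functions $h_1,\dots,h_k$,
\begin{equation}\label{iter}
\E\,\phi\big((I_{h_k}\cdots I_{h_1}V)_t\big)=\kappa\,(d+d^*)^kP_t\phi(V_0),
\end{equation}
where
$\kappa=\int_{0<s_1<\dots<s_k<t}h_1(s_1)\cdots h_k(s_k)\,ds_1\cdots ds_k$.
\end{corollary}

\noindent
{\bf Proof.} The process $I_hY$ starts at $0$ and satisfies (\ref{Z}) with the
noise term changed to $h(t)\,c(\ptr_td\B_t)Y_t$. By (\ref{geom}) and
(\ref{dstar}), the calculation leading to (\ref{gen}) shows that
$\psi((I_hY)_t)$ has drift
$\frac12\Delta\psi((I_hY)_t)+h(t)\,((d+d^*)\psi)(Y_t)$. When
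$\Delta\psi=2\lambda\psi$ this gives
\[
e^{-\lambda t}\,\E\,\psi\big((I_hY)_t\big)
=\int_0^th(s)\,e^{-\lambda s}\,\E\,\big((d+d^*)\psi\big)(Y_s)\,ds .
\]
As $d+d^*$ preserves each eigenspace, we can apply this $k$ times and then use
(\ref{FK}). This proves (\ref{iter}) for eigenforms, and it extends to $L^2$
as (\ref{key}) did. \eop

\medskip
With $k=1$ and $h_1$ the indicator of a subinterval of $[0,t]$, (\ref{iter})
is the variant of (\ref{EL}) attributed to Thalmaier in \cite{EL98}. Next take
$k=2$, $h_1=1_{[0,t/2]}$ and $h_2=1_{(t/2,t]}$, and let $\phi$ and $V_0$ have
the same degree. Since $(d+d^*)^2=-\Delta$, we get
\[
\Delta P_t\phi(V_0)=\frac4{t^2}\,\E\,\phi\Big(W_t\int_{t/2}^tW_s^{-1}
\big(\iota_{\ptr_sd\B_s}W_sU^++\ptr_sd\B_s\wedge W_sU^-\big)\Big),
\]
where
\[
U^+=\int_0^{t/2}W_r^{-1}(\ptr_rd\B_r\wedge V_r),\qquad
U^-=\int_0^{t/2}W_r^{-1}\,\iota_{\ptr_rd\B_r}V_r .
\]
This is the last corollary of \cite{EL98} up to an overall sign: the
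expression printed there represents $(dd^*+d^*d)P_t\phi$. Finally, the choice
$h_j\equiv1$ gives every power of the Laplacian without subdividing $[0,t]$:
\[
\Delta^rP_t\phi(V_0)=(-1)^r\,\frac{(2r)!}{t^{2r}}\;
\E\,\phi\big((I_1^{\,2r}V)_t\big),\qquad r=1,2,\dots
\]

\end{document}
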